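\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\uX}{\underline{X}}
\newcommand{\bn}{\bar{\nabla}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\title[Hypersurfaces of Prescribed Curvature and Boundary]{Strictly Locally Convex Immersions of Prescribed Curvature and Boundary in Space Forms and Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming a strictly locally convex subsolution, we solve the Plateau problem $f(\kappa)=\psi$ for strictly locally convex immersed hypersurfaces in every Riemannian manifold with a strictly convex exhaustion function. The curvature function need only be elliptic and concave and vanish on the boundary of the positive cone. The subsolution need not be strict or a graph, and its boundary may intersect itself arbitrarily. This removes both technical conditions from Sui's theorem on radial graphs in space forms, and the scalar condition from Smith's existence theorem in Hadamard manifolds.
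\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a smooth Riemannian manifold of dimension $n+1$, $n\geq2$, and let $M$ be a compact connected $n$-manifold with nonempty boundary. An immersion $X:M\to N$ is \emph{strictly locally convex} if its principal curvatures $\kappa[X]=(\kappa_1,\dots,\kappa_n)$ with respect to a unit normal $\nu$, called outward, are all positive. We study the Plateau problem
\begin{equation}\label{eq}
f(\kappa[X])=\psi(X)\quad\mbox{in } M,\qquad X=\uX\quad\mbox{on }\partial M,
\end{equation}
where $\uX:M\to N$ is a given smooth strictly locally convex \emph{subsolution}:
\begin{equation}\label{sub}
f(\kappa[\uX])\geq\psi(\uX)\quad\mbox{in } M.
\end{equation}

The symmetric function $f$ is smooth in the cone $\Gamma_n^+=\{\lambda\in\mathbb R^n:\lambda_i>0\}$, is continuous on its closure, and obeys the three basic conditions
\begin{gather}
f_i=\partial f/\partial\lambda_i>0\quad\mbox{in }\Gamma_n^+,\label{f1}\\
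f\mbox{ is concave},\label{f2}\\
f>0\quad\mbox{in }\Gamma_n^+,\qquad f=0\quad\mbox{on }\partial\Gamma_n^+.\label{f3}
\end{gather}
The function $\psi\in C^\infty(N)$ takes its values in the range of $f$:
\begin{equation}\label{range}
0<\psi<\sup f.
\end{equation}

The problem goes back to Caffarelli-Nirenberg-Spruck \cite{CNS}. For constant Gauss curvature in $\mathbb R^{n+1}$ it was solved for radial graphs by Guan-Spruck \cite{GS93}, and for immersions by Guan-Spruck \cite{GS02} and Trudinger-Wang \cite{TW}. Curvature quotients in $\mathbb R^{n+1}$ were treated by Ivochkina-Tomi \cite{IT} and Sheng-Urbas-Wang \cite{SUW}. For general $f$, Guan-Spruck \cite{GS04} imposed two technical conditions: for all $\psi_1>\psi_0>0$ there is $\sigma_0>0$ with
\begin{equation}\label{t1}
\sum f_i\lambda_i\geq\sigma_0\quad\mbox{on }\{\psi_0\leq f\leq\psi_1\},
\end{equation}
and
\begin{equation}\label{t2}
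\lim_{R\to\infty}f(\lambda_1,\dots,\lambda_{n-1},\lambda_n+R)=\infty\quad\mbox{for all }\lambda\in\Gamma_n^+.
\end{equation}
Either one forces $\sup f=\infty$, and \eqref{t2} excludes the quotients $(\sigma_n/\sigma_k)^{1/(n-k)}$, $1\le k<n$, of elementary symmetric functions. Under both conditions Sui \cite{Sui}, extending Su \cite{Su}, solved \eqref{eq} in $\mathbb R^{n+1}$, $\mathbb H^{n+1}$ and the open hemisphere $\mathbb S^{n+1}_+$ when $\uX$ is a radial graph over a domain containing no hemisphere.

In Hadamard manifolds, Smith \cite{Sm20} solved the problem for $f$ homogeneous of degree one and for a strict subsolution with generic boundary. He requires in addition that the subsolution lie in a ball of radius $R$ on which $\psi<\mu_\infty(f)/R$. Here $\mu_\infty(f)$ is the lower limit of $\sum f_i$ at $\partial\Gamma_n^+$, which is infinite under \eqref{t2}. (A second theorem of his assumes instead that the sectional curvature is at most $-1$ and that $\psi<f(1,\dots,1)$.) He asks to what extent this scalar condition is necessary.

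We show that none of these extra conditions is needed for existence. Our assumption on the ambient space is one of the following.
\begin{itemize}
\item[(A)] There is $\Phi\in C^\infty(N)$ with positive definite Hessian such that $\{\Phi\leq c\}$ is compact for every $c<\sup\Phi$.
\item[(B)] $N$ is the whole sphere $\mathbb S^{n+1}$, and $f$ satisfies \eqref{t1}.
\end{itemize}
Condition (A) holds in $\mathbb R^{n+1}$, $\mathbb H^{n+1}$, $\mathbb S^{n+1}_+$ and every Hadamard manifold. The next definition says in what sense our solution lies inside the subsolution.

\begin{defn}
An \emph{inward deformation} is a smooth family $X_t$, $0\leq t\leq T$, of strictly locally convex immersions with $X_0=\uX$, $X_t=\uX$ on $\partial M$ and $\langle\partial_tX,\nu\rangle\leq0$. A smooth strictly locally convex immersion is \emph{enclosed by} $\uX$ if it is a $C^2$ limit of ends $X_T$ of inward deformations, reparametrized by diffeomorphisms of $M$ that fix $\partial M$ pointwise.
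\end{defn}

Our a priori estimates are as follows.

\begin{thm}\label{T1}
Assume \eqref{f1}--\eqref{range}, and (A) or (B).

{\rm(i)} Let $N_0\subset N$ be compact. Every smooth compact strictly locally convex immersed hypersurface $\Sigma$ in $N_0$ with $f(\kappa)=\psi$, with or without boundary, satisfies
\[
\max_\Sigma\kappa_{\max}\leq C\,\big(1+\max_{\partial\Sigma}\kappa_{\max}\big),
\]
where $C$ depends only on $N$, $N_0$, $f$ and $\psi$.

{\rm(ii)} If \eqref{sub} holds, every solution of \eqref{eq} enclosed by $\uX$ satisfies $K_0^{-1}\leq\kappa_i\leq K_0$, where $K_0>0$ depends only on $N$, $f$, $\psi$ and $\uX$.
\end{thm}

The main result is the corresponding existence theorem.

\begin{thm}\label{T2}
Assume \eqref{f1}--\eqref{range}, and (A) or (B). For every smooth strictly locally convex immersion $\uX$ satisfying \eqref{sub}, problem \eqref{eq} has a strictly locally convex solution which is smooth up to the boundary and is enclosed by $\uX$.
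\end{thm}

In particular, the existence theorem of \cite{Sui} holds without \eqref{t1} and \eqref{t2}. Radial graphs are taken in geodesic polar coordinates, about the pole in the case of $\mathbb S^{n+1}_+$, with $\langle\partial_\rho,\nu\rangle>0$.

\begin{cor}\label{C}
Assume \eqref{sub}--\eqref{range}, with $N=\mathbb R^{n+1}$, $\mathbb H^{n+1}$ or $\mathbb S^{n+1}_+$. Let $\uX$ be the radial graph of $\overline\rho>0$ over the closure of a smooth domain $\Omega\subset\mathbb S^n$ containing no open hemisphere. Then \eqref{eq} is solved by a smooth strictly locally convex radial graph $\rho$ over $\overline\Omega$ with $0<\rho\leq\overline\rho$.
\end{cor}

Theorem \ref{T1}(i) needs some hypothesis on $N$. Indeed, the tubes about a closed geodesic in a hyperbolic $3$-manifold have $\kappa=(\coth r,\tanh r)$, so $\kappa_1\kappa_2=1$ while $\kappa_1$ is unbounded. The estimate also fails for quotients if $\psi$ is allowed to depend on $\nu$, by the examples of Guan-Ren-Wang \cite{GRW}. We do not determine the weakest possible hypothesis on $N$, nor whether \eqref{t1} is needed in (B).

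The proof has three new ingredients. The first is an elementary inequality for concave functions (Lemma \ref{key}). With it, the global estimate needs no vector field transverse to the hypersurface, in contrast to \cite{SUW,Ger08,Sui}. The second is a maximum principle that controls inward deformations near an arbitrary immersed boundary (Lemma \ref{local}). It takes the place of Smith's compactness lemma for generic boundaries \cite{Sm10}. The third is a curvature flow that keeps the principal curvatures pinched although $f$ is not homogeneous. A singularity of this flow would close up the hypersurface, which the boundary forbids. No degree theory or Perron method is used.

Section 2 reformulates the equation and introduces the flow. Boundary estimates are proved in Section 3 and global estimates in Section 4. Section 5 proves Theorem \ref{T2}, and Section 6 proves Corollary \ref{C}.

\section{Strictly locally convex immersions and a reformulation of equation \eqref{eq}}

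We write $\bn$ and $\nabla$ for the connections of $N$ and of the induced metric, and $h_{ij}=\langle\bn_{E_i}\nu,E_j\rangle$ in a local orthonormal frame. Functions on $N$ are identified with their compositions with $X$, and ``strictly convex'' means having positive definite Hessian. For a function $\Psi$ on $N$,
\begin{equation}\label{hess}
\nabla_{ij}\Psi=\bn_{ij}\Psi-\Psi_\nu h_{ij}.
\end{equation}
In interior computations we take $h_{ij}=\kappa_i\delta_{ij}$ at the point considered, with $\kappa_1\geq\dots\geq\kappa_n$. On a compact subset of $N$ the Codazzi and Gauss equations give
\begin{equation}\label{comm}
h_{ijk}=h_{ikj}+O(1),\qquad
h_{11ii}=h_{ii11}+\kappa_i\kappa_1^2-\kappa_i^2\kappa_1+O(1+\kappa_1).
\end{equation}
In $\mathbb S^{n+1}$ the two error terms are exactly $0$ and $\kappa_1-\kappa_i$.

Except in Theorem \ref{T1}(i), where $N_0$ is given, we set $N_0=\{\Phi\leq\max\Phi\circ\uX\}$ in case (A) and $N_0=N$ in case (B).

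\begin{lemma}\label{C0}
An immersion enclosed by $\uX$ lies in $N_0$, and its area is at most that of $\uX$.
\end{lemma}

\begin{proof}
It suffices to consider inward deformations. They do not increase area, because the mean curvature is positive and the boundary is fixed. At an interior maximum of $\Phi\circ X_t$ we have $\bn\Phi=\Phi_\nu\nu$, and $\Phi_\nu>0$ by \eqref{hess}. Thus $\partial_t\Phi\leq0$ there, and $\max\Phi\circ X_t$ does not increase.
\end{proof}

\subsection{Reformulation for the a priori estimates}

For $0\leq\eps\leq1/4$ put $\psi_\eps=(1-\sqrt\eps)\psi$. Fix an interval $[z_0,z_1]\subset(0,\sup f)$ whose interior contains all values of these functions on $N_0$. Write $\one=(1,\dots,1)$ and fix $L$ with $f(L\one)>z_1$. Concavity gives $f(L\one)-f(\lambda)\leq\sum f_i(L-\lambda_i)$ and $\sum f_i\lambda_i\leq f$. Hence
\begin{equation}\label{sumf}
\sum f_i\geq c>0,\qquad \sum f_i\lambda_i\leq\min\Big\{z_1,\,L\sum f_i\Big\}\qquad\mbox{on }\{f\leq z_1\}.
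\end{equation}

\begin{lemma}\label{key}
For every $\alpha>0$ there is $R$ such that
\[
\sum_{\lambda_i\geq R}f_i\lambda_i\leq\alpha\sum f_i\qquad\mbox{on }\{f\leq z_1\}.
\]
\end{lemma}

\begin{proof}
Suppose the inequality fails at $\lambda^k$ for $R=k$. Put $a^k=Df(\lambda^k)$ and $b^k=f(\lambda^k)-a^k\cdot\lambda^k\in[0,z_1]$. By \eqref{sumf}, $\sum a_i^k\leq z_1/\alpha$. Along a subsequence $a^k\to a$, $b^k\to b$, and each $\lambda_i^k$ has a limit in $[0,\infty]$. Let $J$ be the set of indices with infinite limit. Since $a_i^k\lambda_i^k\leq z_1$, we have $a_i=0$ for $i\in J$.

By concavity $f(\xi)\leq b^k+a^k\cdot\xi$ for all $\xi\in\Gamma_n^+$. Letting $k\to\infty$ gives $f(\xi)\leq b+\sum_{i\notin J}a_i\xi_i$. Now take $\xi=\lambda^k$ to obtain
\[
\sum_{i\in J}a_i^k\lambda_i^k\leq b-b^k+\sum_{i\notin J}(a_i-a_i^k)\lambda_i^k\longrightarrow0.
\]
But the left side exceeds $\alpha c$ for large $k$, a contradiction.
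\end{proof}

For $\kappa\in\Gamma_n^+$ and $0<z<\sup f$, there is a unique $S=S(\kappa,z)<\kappa_{\min}$ with
\[
f(\kappa-S\one)=z.
\]
Fix a smooth concave nondecreasing function $\mu$ on $\mathbb R$ with $\mu(s)=s$ for $s\leq1/2$ and $\mu(s)=1$ for $s\geq2$. Define
\[
q(\kappa)=\frac14\Big(\sum\frac1{\kappa_i}\Big)^{-1},\qquad G(\kappa,z)=q\,\mu(S/q).
\]

\begin{lemma}\label{G}
The function $G$ is smooth, symmetric in $\kappa$ and jointly concave in $(\kappa,z)$. It satisfies $G_i>0\geq G_z$ and has the sign of $f(\kappa)-z$. For $z\in[z_0,z_1]$:
\begin{itemize}
\item[(a)] $c\leq\sum G_i\leq C$, $|G_z|\leq C$ and $0\leq\sum G_i\kappa_i-G\leq L$. Under \eqref{t1}, also $|G_z|\leq C(\sum G_i\kappa_i-G)$.
\item[(b)] $G\leq\kappa_{\min}$, and $G=q\geq\kappa_{\min}/(4n)$ if $\kappa_{\min}\geq2L$.
\item[(c)] Given $K,\alpha>0$, there is $R$ such that $\sum_{\kappa_i\geq R}G_i\kappa_i\leq\alpha$ whenever $0\leq G\leq K$.
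\end{itemize}
\end{lemma}

\begin{proof}
With $\lambda=\kappa-S\one$ we have $S_i=f_i(\lambda)/\sum f_j(\lambda)$ and $S_z=-1/\sum f_j(\lambda)$. The function $S$ has the sign of $f(\kappa)-z$. It is concave because its subgraph $\{(\kappa,z,s):f(\kappa-s\one)\geq z\}$ is convex. The function $q$ is concave and homogeneous of degree one, with $q_i=4q^2/\kappa_i^2$ and $\kappa_{\min}/(4n)\leq q\leq\kappa_{\min}/4$.

The function $(S,q)\mapsto q\mu(S/q)$ is concave. Its partial derivatives are $\mu'$ and $\mu-s\mu'$, evaluated at $s=S/q$. They lie in $[0,1]$, and their sum has a positive lower bound. This proves the first assertions. Moreover
\[
G_i=\mu'S_i+(\mu-s\mu')q_i,\qquad G_z=\mu'S_z,\qquad \sum G_i\kappa_i-G=\mu'\sum S_i\lambda_i,
\]
so (a) follows from \eqref{sumf}.

Clearly $G\leq q$. Since $S>\kappa_{\min}-L$, we have $S\geq2q$ when $\kappa_{\min}\geq2L$. This proves (b).

If $0\leq G\leq K$, then by (b) both $S$ and $q$ lie in an interval $[0,K']$ depending only on $K$, $L$ and $n$. For $\kappa_i\geq R\geq2K'$ we get $\lambda_i\geq\kappa_i/2$ and $G_i\kappa_i\leq2S_i\lambda_i+4K'^2/R$. Now (c) follows from Lemma \ref{key}.
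\end{proof}

We also regard $G$ as a function of a positive definite matrix $A$, with derivatives $G^{ij}$. At $A=\operatorname{diag}(\kappa)$ we have $G^{ij}=G_i\delta_{ij}$ and $G_1\leq\dots\leq G_n$. The formula for second derivatives of functions of eigenvalues \cite{And,Ger96} and Lemma \ref{G} give
\begin{equation}\label{AG}
\frac{d^2}{ds^2}\Big|_{s=0}G(A+s\xi,z+sz')\leq\sum_{\kappa_i\neq\kappa_j}\frac{G_i-G_j}{\kappa_i-\kappa_j}\,\xi_{ij}^2\leq0.
\end{equation}

\subsection{A flow for proving existence}

Consider smooth strictly locally convex solutions of
\begin{equation}\label{flow}
\partial_tX=-v\nu,\qquad v=G(\kappa[X],\psi_\eps(X))-\eps.
\end{equation}
For $\eps=0$ the stationary solutions are exactly the solutions of $f(\kappa)=\psi$. Put
\[
\cL=\partial_t-G^{ij}\nabla_{ij},\qquad \|\xi\|^2=\sum G_i\xi_i^2,\qquad P=\sum G_i\kappa_i^2,\qquad b=\sum G_i\kappa_i-v.
\]
By Lemma \ref{G}(a), $\eps\leq b\leq L+1$.

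\begin{lemma}
Let $X$ solve \eqref{flow} in $N_0$ with $v\geq0$. For a function $\Psi$ and a vector field $Z$ on $N$, the latter bounded in $C^2$,
\begin{align}
\cL v&=v\,(P+O(1)),\label{Lv}\\
\cL\Psi&=-G^{ij}\bn_{ij}\Psi+b\,\Psi_\nu,\label{LPsi}\\
\cL\langle Z,\nu\rangle&=P\,\langle Z,\nu\rangle+O(1+v).\label{LZ}
\end{align}
\end{lemma}

\begin{proof}
The standard variation formulas are
\begin{equation}\label{var}
\partial_tg_{ij}=-2vh_{ij},\qquad\partial_t\nu=\nabla v,\qquad
\partial_th^i_j=\nabla^i\nabla_jv+vh^i_kh^k_j+O(v).
\end{equation}
The last one gives \eqref{Lv}, and \eqref{hess} gives \eqref{LPsi}. Next,
\begin{equation}\label{dZ}
\nabla_i\langle Z,\nu\rangle=\langle\bn_iZ,\nu\rangle+h_{ik}Z^k.
\end{equation}
By the Codazzi equation, $\nabla_{ii}\langle Z,\nu\rangle=Z^kh_{iik}-\kappa_i^2\langle Z,\nu\rangle+O(1+\kappa_i)$. Also $\partial_t\langle Z,\nu\rangle=Z^kv_k+O(v)$ and $v_k=\sum G_ih_{iik}+O(1)$. Since $\sum G_i\kappa_i=v+b$, \eqref{LZ} follows.
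\end{proof}

Let $\underline h$, $\underline\nu$ and $\underline\eta$ be the second fundamental form, outward normal and inward unit conormal of $\uX$. By \eqref{sub} and $G_i>0$,
\[
4c_1:=\min_{\partial M}G(\underline h+\underline\eta\otimes\underline\eta,\psi)>0.
\]
From now on $\eps\leq c_1$. A solution of \eqref{flow} on $M\times[0,T)$ with $v\geq0$ and $X=\uX$ on $\partial M$ is called \emph{admissible} in either of the following two cases.
\begin{itemize}
\item[(S)] It is stationary and enclosed by $\uX$. Here we put $T=\infty$ and $t_1=1$. Constants depend only on $N,f,\psi,\uX$, and not on $\eps\geq0$.
\item[(F)] $\eps>0$ and $X(\cdot,0)$ is the end of an inward deformation. Here we fix $t_1\in(0,T)$. Constants may also depend on $\eps$ and on the solution over $[0,t_1]$, but not on $T$.
\end{itemize}
In case (F) the flow continues the given inward deformation, after a change of the time parameter near the junction.

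\section{Second order boundary estimates}

\subsection{Geometry near the boundary}

Along $\partial M$ put $e_\theta=\cos\theta\,\underline\nu+\sin\theta\,\underline\eta$ and $A_\theta=-\langle\mathrm{II},e_\theta\rangle$, where $\mathrm{II}$ is the vector valued second fundamental form of $\uX|_{\partial M}$. Since $A_0>0$, there is $\delta\in(0,\pi/8)$ with $A_{-4\delta}>0$ on $\partial M$.

Along an inward deformation, the normal and inward conormal at the boundary are $\nu=e_\theta$ and $\eta=e_{\theta+\pi/2}$, where $\theta$ is continuous and vanishes at $t=0$. The restriction of $h$ to $T\partial M$ is $A_\theta$. The inward normal speed is nonnegative and vanishes on $\partial M$, and $\partial_t\theta$ is its derivative in the direction $\eta$. Hence $\partial_t\theta\geq0$. Since $A_{\pi-4\delta}=-A_{-4\delta}<0$, the angle never reaches $\pi-4\delta$. Therefore every enclosed immersion satisfies
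\begin{equation}\label{angle}
0\leq\theta\leq\pi-4\delta,\qquad A_{\theta'}>0\quad\mbox{for }0\leq\theta'\leq\theta.
\end{equation}
The second assertion holds because $e_{\theta'}$ is a nonnegative combination of $e_0$ and $e_\theta$.

Fix $p\in\partial M$, and extend the sheet of $\uX$ through $p$ slightly beyond its boundary. Let $d$ be the signed distance to this sheet, increasing along $\underline\nu$. Let $s$ be the signed distance to the boundary within the sheet, positive on $M$ and extended to be constant along normal geodesics. In the spirit of \cite{GS04,Sm20} we use the barrier
\[
w=d+\Lambda d^2+\tfrac12s^2-\alpha s.
\]
For $\alpha=0$ its Hessian at $\uX(p)$ is $(\underline h+\underline\eta\otimes\underline\eta)\oplus2\Lambda$. Choose $\Lambda$ so that $2\Lambda$ is the largest eigenvalue. By interlacing, the ordered eigenvalues of the restriction to any hyperplane are at least those of $\underline h+\underline\eta\otimes\underline\eta$. So we may fix $\alpha>0$ such that, near $\uX(p)$, $w$ is strictly convex and
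\[
G(\bn^2w|_\Pi,\psi)\geq3c_1\ \mbox{ for all hyperplanes }\Pi,\qquad |\bn w|\leq\min\Big\{2,\,1+\frac{c_1}{L+1}\Big\}.
\]
Near $p$, the function $w\circ\uX$ is nonpositive on $M$ and zero on $\partial M$.

For a solution of \eqref{flow}, concavity and $G_z\leq0$ give
\[
G^{ij}\bn_{ij}w\geq3c_1-G+\sum G_i\kappa_i=3c_1+b-\eps.
\]
By \eqref{LPsi}, at points mapped near $\uX(p)$,
\begin{equation}\label{Lw}
\cL w\leq-3c_1+\eps+b\,(|\bn w|-1)\leq-c_1.
\end{equation}
To use $w$ we must know that it is nonpositive on a piece of the hypersurface of definite size.

\begin{lemma}\label{local}
There are an arbitrarily small geodesic ball $B$ centred at $\uX(p)$, an arbitrarily small open neighbourhood $V$ of $p$ in $M$, a constant $a>0$, and a smooth function $k$ and vector field $Y$ on $\overline B$, with $k(\uX(p))>0$, such that the following holds. If $X$ is enclosed by $\uX$ and $U$ is the component of $X^{-1}(B\cap\{k>0\})$ containing $p$, then
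\begin{equation}\label{loc}
X(U)\subset\tfrac12\overline B,\quad U\cap\partial M\subset V,\qquad w\leq0\ \mbox{ and }\ \tau:=\langle Y,\nu\rangle\geq3a\ \mbox{ on }U.
\end{equation}
Along an inward deformation, $\bigcup_tU_t\times\{t\}$ is open and $\bigcup_t\overline{U_t}\times\{t\}$ is compact in $M\times[0,T]$.
\end{lemma}

\begin{proof}
\emph{Step 1. Choice of the data.} In normal coordinates $x$ at $\uX(p)$, let $Y$ be the constant field $e_{\pi/2-2\delta}(p)$, and put
\[
k=\langle x,e_{-3\delta}(p)\rangle+\gamma|x|^2+\sigma,\qquad a=\tfrac1{32}\sin\delta.
\]
Here $\gamma>0$ satisfies $A_{-3\delta}(p)>2\gamma I$, and $\sigma\in(0,a/2)$ will be chosen last. At the origin $Yk=-32a$ and $\bn Y=0$. Take $B$ so small that on $\overline B$ the functions $k$, $w$, $|x|^2$ are strictly convex, \eqref{Lw} applies, and
\[
|k|\leq a,\qquad|\bn k|\leq2,\qquad Yk\leq-16a,\qquad|Y||\bn Y|\leq a.
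\]

At $p$ we have $\underline\eta k=-\sin3\delta<0$, while $k|_{\partial M}$ has a critical point with Hessian $2\gamma I-A_{-3\delta}<0$. So $p$ is a strict local maximum of $k\circ\uX$ on $M$. Also $\langle Y,e_\theta\rangle=\sin(\theta+2\delta)\geq32a$ at $p$ for $0\leq\theta\leq\pi-4\delta$. Choose $V$ so small that:
\begin{itemize}
\item $\uX$ embeds $\overline V$ in $\frac12B$, and $p$ is the only maximum point of $k\circ\uX$ on $\overline V$;
\item $w\circ\uX\leq0$ and $\langle Y,\underline\nu\rangle\geq5a$ on $V$;
\item $w\circ\uX=0$ and $\langle Y,e_\theta\rangle\geq5a$ on $V\cap\partial M$, for $0\leq\theta\leq\pi-4\delta$.
\end{itemize}
Finally take $\sigma$ so small that $V_0=V\cap\{k\circ\uX\geq0\}$ is compact. By Sard's theorem we may assume that $0$ is a regular value of $k\circ\uX$ on all of $\partial M\cap\uX^{-1}(B)$.

A path in $X^{-1}(B\cap\{k>0\})$ remains in this set under small perturbations of $X$. This proves the openness assertion. It also shows that \eqref{loc} passes to limits, so we need only treat an inward deformation $X_t$.

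Let $K_t$ be the component containing $p$ of the compact set $F_t=X_t^{-1}(\overline B\cap\{k\geq0\})$. A Hausdorff limit of compact connected sets is connected, so $\bigcup_tK_t\times\{t\}$ is compact. Consequently the property
\begin{equation}\label{Pt}
X_t(K_t)\subset B,\qquad K_t\cap\partial M\subset V,\qquad\tau-k>3a\ \mbox{ on }K_t
\end{equation}
is open in $t$. It holds at $t=0$, since $K_0\subset V_0$.

\emph{Step 2. If $X_t(\overline{U_t})\subset B$ and $\tau>0$ on $\overline{U_t}$, then $K_t=\overline{U_t}$ and $K_t\cap\partial M=\overline{U_t\cap\partial M}$.}

Let $y\in\overline{U_t}$ with $k(y)=0$. If $y\in\partial M$, it is a regular point of $k|_{\partial M}$. If $y$ is an interior critical point of $k\circ X_t$, then $k_\nu\tau=Yk<0$. In that case $y$ is a nondegenerate minimum, by \eqref{hess}. Since $n\geq2$, in all cases $y$ has a neighbourhood $D$ such that $D\cap\{k>0\}$ is connected and dense in $D\cap F_t$. This set meets $U_t$, so it lies in $U_t$. Hence $\overline{U_t}$ is open and closed in $F_t$, and both claims follow.

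\emph{Step 3. If \eqref{Pt} holds on $[0,t']$ and $\Psi$ is strictly convex on $\overline B$, then}
\begin{equation}\label{hull}
\Psi\circ X_t\leq\sup_V\Psi\circ\uX\quad\mbox{on }U_t,\qquad0\leq t\leq t'.
\end{equation}

For $\beta>0$ put $\Psi'=\Psi+\beta\log k$. By Step 2, $\Psi'-\beta t$ attains its maximum on $\bigcup_{t\leq t'}U_t\times\{t\}$. Suppose this happens at an interior point of $M$ with $t>0$. There $\bn\Psi'=\Psi'_\nu\nu$. Since $n\geq2$, there is a tangent vector $\xi\neq0$ with $\xi k=0$, and then $\bn^2\Psi'(\xi,\xi)>0$. By \eqref{hess}, $\Psi'_\nu>0$. Thus $\partial_t(\Psi'-\beta t)\leq-\beta$, a contradiction. So the maximum occurs at $t=0$ or on $\partial M$, hence at a point of $V$ where $X_t=\uX$. Letting $\beta\to0$ proves \eqref{hull}.

\emph{Step 4. Closedness.} Suppose \eqref{Pt} holds for $t<t^*$. Each point of $U_{t^*}$ lies in $U_t$ for $t$ near $t^*$. Using \eqref{hull} with $\Psi=|x|^2$, we get
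\[
X_{t^*}(\overline{U_{t^*}})\subset\tfrac12\overline B,\qquad U_{t^*}\cap\partial M\subset V_0,\qquad\tau-k\geq3a\ \mbox{ on }\overline{U_{t^*}}.
\]
By Step 2, $K_{t^*}=\overline{U_{t^*}}$ and $K_{t^*}\cap\partial M\subset V_0$.

Suppose $\tau-k=3a$ at some $y\in K_{t^*}$. Then $0<\tau\leq4a$, so $y\notin\partial M$ by \eqref{angle} and the choice of $V$. The tangential part $Y^\top=Y-\tau\nu$ satisfies, at $y$,
\[
Y^\top k\leq-16a+8a=-8a,\qquad Y^\top\tau=\langle\bn_{Y^\top}Y,\nu\rangle+h(Y^\top,Y^\top)\geq-a.
\]
Moving from $y$ in the direction $-Y^\top$ increases $k$, so we stay in $K_{t^*}$. It also decreases $\tau-k$ below $3a$, which is impossible.

Thus \eqref{Pt} holds for all $t$. Applying \eqref{hull} to $|x|^2$ and to $w$ completes the proof.
\end{proof}

Note that $k=0$ on $\overline U\setminus U$. Since $\partial M$ is compact, we may fix finitely many sets of data as in Lemma \ref{local}, and $r_0>0$, with the following property. For every $p\in\partial M$, one of them satisfies $p\in U$ for all enclosed immersions, and $k\geq r_0$ on $\overline B_{r_0}(\uX(p))\subset B$. In particular, $U$ contains the intrinsic ball of radius $r_0$ about $p$, and this ball meets $\partial M$ only in the sheet through $p$.

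\subsection{The speed near the boundary}

\begin{lemma}\label{tso}
An admissible solution satisfies $kv\leq C$ on $U_t$. In particular $v\leq C$ within intrinsic distance $r_0$ of $\partial M$.
\end{lemma}

\begin{proof}
We localize an argument of Tso \cite{Tso}. Consider a positive maximum of $kv/(\tau-a)$ over $\bigcup_{t\leq T'}\overline{U_t}\times\{t\}$, where $T'<T$. We may assume it occurs at a positive time. It is not on $\partial M$, where $v=0$. At this point $\nabla\log v=\nabla\log(\tau-a)-\nabla\log k$. By \eqref{Lv}--\eqref{LZ},
\[
0\leq-\frac{aP}{\tau-a}+C(1+v)+\frac Ck+\|\nabla\log v\|^2-\|\nabla\log(\tau-a)\|^2+\|\nabla\log k\|^2.
\]
By \eqref{dZ}, $\|\nabla\tau\|\leq C(1+\sqrt P)$. By Lemma \ref{G}, $v\leq\kappa_n\leq C\sqrt P$. Hence $P\leq C\sqrt P/k+C/k^2$, and so $kv\leq Ck\sqrt P\leq C$.
\end{proof}

\subsection{Second derivatives on the boundary}

\begin{lemma}\label{barrier}
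Consider an admissible solution. Let $p\in\partial M$, $t_1\leq t_0<T$ and $0<r\leq r_0$, and let $\varrho$ be the distance in $N$ from $\uX(p)$. Let $Z$ be a smooth vector field on $\overline B$ such that
\[
\langle Z,\nu\rangle\leq0\quad\mbox{on }(V\cap\partial M\cap\{\varrho\leq r\})\times[t_0-t_1,t_0],
\]
with equality at $(p,t_0)$. Then $h(\eta,Z^\top)\leq C$ at $(p,t_0)$, where $C$ depends also on $r$ and $\|Z\|_{C^2}$.
\end{lemma}

\begin{proof}
We work on the compact set
\[
\mathcal D=\{(y,t):y\in U_t,\ \varrho\leq r,\ t_0-t_1\leq t\leq t_0\}.
\]
There $v\leq C$ by Lemma \ref{tso}, and $u=\langle Z,\nu\rangle/\tau$ is bounded. The terms containing $P$ in \eqref{LZ} cancel in the quotient, so
\[
\cL u=\frac2\tau G^{ij}\tau_iu_j+O(1)\leq C\sum G_i(1+\kappa_i)|u_i|+C.
\]
Apply Lemma \ref{G}(c) to the terms $G_i\kappa_i|u_i|$ with $\kappa_i\geq R$, and the Cauchy inequality to the others. This gives $\cL u\leq\frac{c_1}4|\nabla u|+\|\nabla u\|^2+C$. Hence
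\[
\cL e^u\leq\frac{c_1}4|\nabla e^u|+C.
\]

Let $H=e^u-1+C_1w-C_2(\varrho^2+t_0-t)$ with $C_1>0$. Since $w\leq0$, we can fix $C_2$, independently of $C_1$, so that $H\leq0$ where $\varrho=r$ or $t=t_0-t_1$. Also $H\leq0$ on $\partial M$. At a positive maximum of $H$ we would have $|\nabla e^u|\leq2C_1+CC_2$, and then by \eqref{Lw}
\[
0\leq\cL H\leq-\frac{c_1}2C_1+C(1+C_2).
\]
This fails for large $C_1$. Thus $H\leq0=H(p,t_0)$ on $\mathcal D$, which gives $\nabla_\eta u\leq2C_1$ at $(p,t_0)$. The claim follows from \eqref{dZ}.
\end{proof}

\begin{prop}\label{bdry}
An admissible solution satisfies $|h|\leq C$ on $\partial M\times[0,T)$.
\end{prop}

\begin{proof}
Let $E_\alpha$, $\alpha<n$, be a local orthonormal frame on $\partial M$, and let $E_n=\eta$. The components $h_{\alpha\beta}=A_\theta(E_\alpha,E_\beta)$ are bounded. Lemma \ref{barrier}, applied to extensions of $\pm E_\alpha$, bounds $h_{\alpha n}$.

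For $h_{nn}$ we adapt the method of Trudinger \cite{Tru}; compare \cite{Sm20,Sui}. For a positive definite matrix $A$ of order $n-1$ set
\[
G_\infty(A,z)=\lim_{R\to\infty}G(A\oplus R,z)\leq\lambda_{\min}(A).
\]
This function is concave, nondecreasing in $A$, and uniformly Lipschitz for $z\in[z_0,z_1]$. By interlacing, $G(A',z)\leq G_\infty(A,z)$ for every positive definite $A'$ whose upper left block is $A$.

Fix $T'\in[t_1,T)$. Let $m$ be the minimum of $G_\infty(A_\theta,\psi_\eps)$ over $\partial M\times[0,T']$, attained at $(p,t_0)$ with $\theta=\theta_0$. We claim that
\begin{equation}\label{m}
m\geq\eps+c_2\quad\mbox{for a uniform }c_2>0.
\end{equation}
Since $\eps\leq c_1$, we may assume $m<2c_1$.

It suffices to bound $h_{nn}(p,t_0)$. Indeed, $G=\eps\geq0$ on $\partial M$ implies $f(\kappa)\geq z_0$. By \eqref{f3}, $h(p,t_0)$ then lies in a fixed compact set of positive definite matrices, and so $m\geq G(h+\eta\otimes\eta,\psi_\eps)\geq\eps+c_2$. We may assume $t_0\geq t_1$: this is no restriction in case (S), and in case (F) the curvature is bounded on $[0,t_1]$.

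Let $(\gamma^{\alpha\beta},\gamma_0)$ be a supergradient of $G_\infty$ at $(A_{\theta_0}(p),\psi_\eps(p))$. It is bounded, and $(\gamma^{\alpha\beta})\geq0$. For $y\in\partial M$ near $p$ define
\[
\zeta(y,\theta)=\gamma^{\alpha\beta}A_\theta(E_\alpha,E_\beta)(y),\qquad
\omega(y)=\zeta(p,\theta_0)-\gamma_0\big(\psi_\eps(y)-\psi_\eps(p)\big).
\]
The supergradient inequality, together with $G_\infty(A_0,\psi_\eps)\geq4c_1$, gives
\begin{equation}\label{zeta}
\zeta(y,\theta(y,t))\geq\omega(y)\quad(t\leq T'),\qquad\zeta(p,0)-\zeta(p,\theta_0)\geq2c_1.
\end{equation}
By \eqref{angle}, $\zeta_{\theta\theta}=-\zeta\leq0$ on $[0,\theta(y,t)]$. The second inequality in \eqref{zeta} therefore yields $\theta_0\geq c$ and $\zeta_\theta(p,\theta_0)\leq-2c_1/\pi$.

By the implicit function theorem there is a function $\bar\theta$, defined on a neighbourhood of $p$ in $\partial M$ of uniform size and with uniformly bounded derivatives, such that
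\[
\bar\theta(p)=\theta_0,\qquad0<\bar\theta<\pi,\qquad\zeta(y,\bar\theta(y))=\omega(y),\qquad\zeta_\theta(y,\bar\theta(y))<0.
\]
If $\theta(y,t)>\bar\theta(y)$, concavity in $\theta$ would give $\zeta(y,\theta(y,t))<\omega(y)$, contrary to \eqref{zeta}. So $\theta\leq\bar\theta$. An extension $Z$ of $e_{\bar\theta+\pi/2}$ then satisfies
\[
\langle Z,\nu\rangle=\sin(\theta-\bar\theta)\leq0\quad\mbox{on }\partial M\mbox{ near }p,\qquad Z=\eta\quad\mbox{at }(p,t_0).
\]
Lemma \ref{barrier} gives $h_{nn}(p,t_0)\leq C$. This proves \eqref{m}.

By \eqref{m}, $c_2I\leq A_\theta\leq CI$ on $\partial M\times[0,T']$. On this compact set of matrices the limit defining $G_\infty$ is uniform, by Dini's theorem. So there are uniform constants $R$ and $\beta\in(0,c_2)$ with $G((A_\theta-\beta I)\oplus R,\psi_\eps)>\eps$. The bound for $h_{\alpha n}$ gives $h\geq(A_\theta-\beta I)\oplus(h_{nn}-C/\beta)$. Since $G(h,\psi_\eps)=\eps$, we conclude that $h_{nn}\leq R+C/\beta$.
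\end{proof}

\section{Global curvature estimates}

At a maximum point of a test function we replace $\kappa_1$, as usual, by the smooth function $h_{11}=h(\xi,\xi)/g(\xi,\xi)\leq\kappa_1$. Here $\xi$ is the time independent extension of $E_1$ by radial parallel transport. The splitting of indices in the next lemma is standard; see \cite{SUW,Sui}.

\begin{lemma}
Let $X$ solve \eqref{flow} in $N_0$ with $v\geq0$. At a point where $\kappa_1\geq1$,
\begin{equation}\label{Lk}
\cL\log h_{11}\leq P-b\kappa_1+\sum_{G_i\leq4G_1}G_i(\nabla_i\log h_{11})^2+C.
\end{equation}
For stationary solutions in $\mathbb S^{n+1}$, the constant $C$ may be replaced by $C|G_z|-\sum G_i+b/\kappa_1$.
\end{lemma}

\begin{proof}
Let $Q$ be the second derivative of $G$ in the direction $(\nabla_1h,\nabla_1\psi_\eps)$. Then
\[
\nabla_{11}v=\sum G_ih_{ii11}+Q+G_z\nabla_{11}\psi_\eps,
\]
and $|\nabla_{11}\psi_\eps|\leq C\kappa_1$. By \eqref{comm}, \eqref{var} and $v\leq\kappa_1$,
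\[
\cL h_{11}\leq\kappa_1P-b\kappa_1^2+Q+C\kappa_1.
\]
By \eqref{AG} and the Codazzi equation,
\[
-Q\geq\frac3{2\kappa_1}\sum_{G_i>4G_1}G_ih_{1i1}^2\geq\frac1{\kappa_1}\sum_{G_i>4G_1}G_ih_{11i}^2-C.
\]
Since $\cL\log h_{11}=\cL h_{11}/\kappa_1+\|\nabla\log h_{11}\|^2$, \eqref{Lk} follows. For stationary solutions in the sphere, use the exact form of \eqref{comm} and $b=\sum G_i\kappa_i$.
\end{proof}

\begin{prop}\label{global}
A compact stationary solution of \eqref{flow} in $N_0$ satisfies $\max\kappa_1\leq C(1+\max_{\partial M}\kappa_1)$, where $C$ depends only on $N,N_0,f,\psi$.
\end{prop}

\begin{proof}
Here $b=\sum G_i\kappa_i$, so $P-b\kappa_1=-\sum G_i\kappa_i(\kappa_1-\kappa_i)$.

In case (A) use the test function $\log\kappa_1+\beta\Phi$. We may assume that its maximum is interior and that $\kappa_1\geq1$ there. Then $\nabla\log h_{11}=-\beta\nabla\Phi$, and \eqref{Lk} and \eqref{LPsi} give
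\[
0\leq P-b\kappa_1+C\beta^2G_1+C-c\beta+C\beta b.
\]
Fix $\beta$ so that $C-c\beta\leq-1$. Since $G_1\leq b$, we obtain, with new constants,
\begin{equation}\label{final}
c\leq P-b\kappa_1+Cb.
\end{equation}
In case (B) use $\log\kappa_1$ alone. Now $|G_z|\leq Cb$ and $\sum G_i\geq c$ by Lemma \ref{G}(a), so the spherical form of \eqref{Lk} again gives \eqref{final}.

In both cases
\[
c\leq\sum G_i\kappa_i\,(C+\kappa_i-\kappa_1)\leq C\sum_{\kappa_i\geq\kappa_1-C}G_i\kappa_i.
\]
By Lemma \ref{G}(c) this bounds $\kappa_1$ at the maximum point, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Part (i) is the case $\eps=0$ of Proposition \ref{global}. In case (S), Propositions \ref{bdry} and \ref{global} bound $\kappa_1$. Since $f(\kappa)\geq z_0$, condition \eqref{f3} then gives
\begin{equation}\label{K0}
K_0^{-1}\leq\kappa_i\leq K_0,\qquad K_0\mbox{ independent of }\eps.
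\end{equation}
Part (ii) is the case $\eps=0$ of \eqref{K0}.
\end{proof}

For the flow we have a pinching estimate of the type known for closed hypersurfaces moving with homogeneous speed \cite{And}. This is where $\eps>0$ is essential.

\begin{prop}\label{pinch}
In case (F), $\eps\leq G\leq\kappa_n\leq\kappa_1\leq CG$ on $M\times[0,T)$.
\end{prop}

\begin{proof}
Only the last inequality needs proof. It holds at $t=0$, and on $\partial M$ by Proposition \ref{bdry}. Consider a maximum of $\kappa_1/G$ over $M\times[0,T']$ at an interior point with $t>0$ and $\kappa_1\geq1$. There $\nabla\log h_{11}=\nabla\log G$, and by \eqref{Lv}
\[
\cL\log G\geq\Big(1-\frac\eps G\Big)P-C+\|\nabla\log G\|^2.
\]
Subtracting from \eqref{Lk} gives $0\leq\frac\eps GP-b\kappa_1+C$. Since $\eps\leq G\leq\sum G_i\kappa_i$,
\[
b=\eps+\Big(\sum G_i\kappa_i-G\Big)\geq\frac\eps G\sum G_i\kappa_i.
\]
Therefore
\[
C\geq\frac\eps G\sum G_i\kappa_i(\kappa_1-\kappa_i)\geq\eps\,G_n(\kappa_1-\kappa_n).
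\]
Now $G_n\geq\frac1n\sum G_i\geq c$, and $\kappa_n\leq2L+4nG$ by Lemma \ref{G}(b). As $G\geq\eps$, the ratio $\kappa_1/G$ is bounded.
\end{proof}

\section{Existence of immersed solutions}

We use two standard facts about enclosed immersions.

\emph{Regularity.} Suppose the principal curvatures of an admissible solution lie in a compact subset of $\Gamma_n^+$. Then the speed is bounded, and the solution is a graph with bounded second derivatives over space-time cylinders of uniform size. By Lemma \ref{local}, a patch at the boundary contains just one sheet of $\partial M$, so its domain and boundary values are uniformly smooth. The graph equation is smooth, uniformly parabolic (elliptic in case (S)), and concave in the second derivatives. The interior and boundary estimates of Evans and Krylov \cite{Kr}, followed by Schauder theory, bound all derivatives of $h$.

\emph{Compactness.} A sequence of enclosed immersions with uniform bounds on $h$ and all its derivatives has a subsequence which converges smoothly, after reparametrizations fixing $\partial M$. This is the Arzel\`a-Ascoli theorem for immersions (cf.\ \cite{Sm07}). Indeed, by Lemmas \ref{C0} and \ref{local} a bounded number of the above patches cover $M$. Their limits glue to a compact immersed hypersurface, over which the late terms of the subsequence are normal graphs with the same boundary. If the limit is strictly locally convex, it is again enclosed by $\uX$.

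\begin{lemma}\label{start}
For every small $\eps>0$ there is an admissible solution of type (F) on some time interval.
\end{lemma}

\begin{proof}
For $\phi$ small in $C^1(M)$ let $X^\phi=\exp_{\uX}(-\phi\,\underline\nu)$. Its shape operator is represented by a symmetric matrix $\mathcal A[\phi]=\mathcal A(y,\phi,\nabla\phi,\nabla^2\phi)$, with derivatives taken in the metric of $\uX$. The function $\mathcal A$ is smooth, is affine and strictly increasing in its last argument, and satisfies $\mathcal A(y,0,0,r)=\underline h+r$. Put $\mathcal G[\phi]=G(\mathcal A[\phi],\psi_\eps(X^\phi))$. For small $\eps$ we have $f(\kappa[\uX]-2\eps\one)\geq\psi-C\eps>\psi_\eps$, and hence $\mathcal G[0]\geq2\eps$.

We first arrange the compatibility condition at the boundary. Let $\ell$ be the distance to $\partial M$. Take a smooth $\phi_0$, small in $C^2$, with $\phi_0=0$ on $\partial M$, $\phi_0\geq c\ell$ and $\mathcal G[\phi_0]>\eps$. Near $\partial M$ there is a unique smooth $\beta>0$ such that replacing $\nabla^2\phi_0$ by $\nabla^2\phi_0-\beta\,d\ell\otimes d\ell$ changes the value of $\mathcal G$ to $\eps$. This follows from $G_i>0$ and $G\leq\kappa_{\min}$, and $\beta$ stays bounded as $\phi_0\to0$.

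Choose $\chi\in C_c^\infty([0,\infty))$ with $\chi(0)=\chi'(0)=0$, $\chi''(0)=-1$ and $\chi''(r)\geq-1+c\min\{r,1\}$. For small $s>0$ put
\[
\phi_1=\phi_0+s^2\beta\,\chi(\ell/s),\qquad\ell_s=\min\{\ell/s,1\}.
\]
Then $|\phi_1-\phi_0|\leq Cs^2\ell_s$ and $|\nabla(\phi_1-\phi_0)|\leq Cs\ell_s$, while
\[
\nabla^2\phi_1=\nabla^2\phi_0+\beta\chi''(\ell/s)\,d\ell\otimes d\ell+O(s\ell_s).
\]
For $s$ small it follows that $\phi_1\geq0$ and $\mathcal G[\phi_1]\geq\eps+(c-Cs)\ell_s\geq\eps$, with $\mathcal G[\phi_1]=\eps$ on $\partial M$. By the choice of $\phi_0$ and $s$, we can make $\phi_1$ arbitrarily small in $C^1$ while keeping it bounded in $C^2$.

Up to tangential diffeomorphisms, \eqref{flow} is the parabolic problem
\[
\partial_t\phi=W(y,\phi,\nabla\phi)\,(\mathcal G[\phi]-\eps),\qquad\phi|_{\partial M}=0,\qquad\phi(\cdot,0)=\phi_1,
\]
with $W>0$ smooth. The first order compatibility condition holds. Hence there is a short time solution of class $C^{2+\alpha,1+\alpha/2}$, smooth up to $\partial M$ for $t>0$ \cite[Chapter 8]{Lun}. By \eqref{Lv} and the maximum principle, $v\geq0$.

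For small $t'>0$ the smooth function $\phi_2=\phi(\cdot,t')$ is therefore nonnegative and $C^2$ close to $\phi_1$. Both $\underline h$ and $\mathcal A[\phi_2]$ are at least $\eps I$, so for $0\leq r\leq1$
\[
\mathcal A[r\phi_2]=(1-r)\underline h+r\mathcal A[\phi_2]+O(\|\phi_2\|_{C^1})>0.
\]
Thus $X^{r\phi_2}$ is an inward deformation. We take $t'$ as the new origin of time.
\end{proof}

Extend this solution to a maximal interval $[0,T)$. The inequality $v\geq0$ persists by \eqref{Lv}, so the solution remains admissible.

To bound the speed we use the following theorem of Hamilton \cite{Ham} (see also \cite{BLL}): \emph{a smooth complete connected hypersurface in $\mathbb R^{n+1}$, $n\geq2$, with $0<\kappa_{\max}\leq C\kappa_{\min}$ is compact.} Hamilton states it for boundaries of convex regions. A complete connected immersed hypersurface with positive principal curvatures is such a boundary, by Sacksteder's theorem \cite{Sa}.

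\begin{lemma}\label{speed}
The speed $v$ is bounded on $M\times[0,T)$.
\end{lemma}

\begin{proof}
Otherwise there are $(y_j,s_j)$, with $s_j\geq t_1$, such that
\[
\Lambda_j=v(y_j,s_j)=\max_{M\times[0,s_j]}v\longrightarrow\infty.
\]
By Lemma \ref{tso}, for large $j$ the point $y_j$ has intrinsic distance at least $r_0$ from $\partial M$ at time $s_j$. The same holds at earlier times, because the metric decreases.

Multiply distances by $\Lambda_j$ and use the time variable $\Lambda_j^2(t-s_j)\in[-1,0]$. The ambient metrics converge to the Euclidean metric, and the distance from $y_j$ to the boundary tends to infinity. The rescaled speed satisfies $0\leq\tilde v\leq1=\tilde v(y_j,0)$. The rescaled curvatures $\tilde\kappa$ are bounded, by Proposition \ref{pinch}.

Proposition \ref{pinch} also gives $G_i\geq c$ for every $i$. Indeed, either $\kappa$ lies in a fixed compact subset of $\Gamma_n^+$, or $\kappa_n>2L$ and $G_i=4q^2/\kappa_i^2$. So in local graph coordinates, \eqref{Lv} is a uniformly parabolic linear equation for $\tilde v$ with bounded coefficients. The Krylov-Safonov H\"older estimate \cite{Kr} gives $\tilde v(y_j,-2\beta)\geq1/2$ for a fixed small $\beta>0$. The Harnack inequality, applied along chains of patches, then gives $\tilde v\geq c(R)>0$ on the intrinsic ball of any fixed radius $R$ about $y_j$, for times in $[-\beta,0]$.

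On this set, for large $j$, the original curvatures exceed $2L$. Hence $\tilde v=q(\tilde\kappa)-\eps/\Lambda_j$, and $\tilde\kappa$ lies in a compact subset of $\Gamma_n^+$ depending on $R$. The interior Evans-Krylov and Schauder estimates now bound all derivatives on smaller sets.

A subsequence of the pointed hypersurfaces at time $0$ therefore converges smoothly to a complete connected hypersurface without boundary in $\mathbb R^{n+1}$, with $0<\kappa_{\max}\leq C\kappa_{\min}$. By Hamilton's theorem it is compact. Then, for large $j$, $M$ contains a closed $n$-manifold as an open subset. This is impossible, since $M$ is connected and $\partial M\neq\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix a small $\eps>0$. By Proposition \ref{pinch} and Lemma \ref{speed}, the principal curvatures of the flow stay in a compact subset of $\Gamma_n^+$. So all derivatives of $h$ are bounded uniformly in time. If $T$ were finite, the flow would extend smoothly to time $T$ and then beyond it. Thus $T=\infty$.

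By \eqref{var} and $\kappa_i\geq\eps$,
\[
n\eps\int_0^\infty\!\!\int_Mv\,dA_t\,dt\leq\operatorname{Area}(\uX).
\]
Choose times tending to infinity along which $\int_Mv\,dA_t\to0$. By compactness, a subsequence converges to a strictly locally convex immersion $X^\eps$, enclosed by $\uX$, with
\[
G(\kappa[X^\eps],\psi_\eps(X^\eps))=\eps.
\]

This is an admissible solution of type (S), so \eqref{K0} holds with $K_0$ independent of $\eps$. The higher order estimates are then also independent of $\eps$. Letting $\eps\to0$ along a sequence, we obtain a smooth strictly locally convex immersion $X$, enclosed by $\uX$, with $X=\uX$ on $\partial M$ and $G(\kappa[X],\psi(X))=0$. By Lemma \ref{G}, $X$ solves \eqref{eq}.
\end{proof}

\section{Existence of radial graphs in space forms}

\begin{proof}[Proof of Corollary \ref{C}]
Condition (A) holds with $\Phi=\rho^2$, $\cosh\rho$ and $-\cos\rho$ respectively. Take $M=\overline\Omega$. Let $\mathcal R$ be the class of strictly locally convex immersions which agree with $\uX$ on $\partial M$ and parametrize a radial graph $0<\rho\leq\overline\rho$ over $\overline\Omega$. By Theorem \ref{T2}, it suffices to show that $\mathcal R$ contains every enclosed immersion.

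The $C^1$ estimate of Guan-Spruck \cite{GS93}, stated for space forms in \cite[Section 3]{Sui}, says that
\[
\rho\geq c,\qquad|\nabla^{\mathbb S^n}\rho|\leq C
\]
for all members of $\mathcal R$, with constants depending only on $\Omega$ and $\overline\rho$. It uses only convexity and the hemisphere condition, and no equation. In particular $\langle\partial_\rho,\nu\rangle\geq c$ on $\mathcal R$.

Let $X$ be a strictly locally convex $C^2$ limit of members of $\mathcal R$. By these bounds, its radial projection is a local diffeomorphism $M\to\overline\Omega$. It maps interior to interior and is bijective on the boundary, so it is a covering with one sheet. Hence $X\in\mathcal R$.

Now let $X_t$ be an inward deformation. Being a radial graph over $\overline\Omega$ is an open condition in $t$, and $\partial_t\rho\leq0$ as long as it holds. Together with the closedness just proved, this gives $X_t\in\mathcal R$ for all $t$. Applying closedness once more, every enclosed immersion belongs to $\mathcal R$.
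\end{proof}

\end{document}
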